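\documentclass{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Variable polynomial surfaces in arbitrary codimension]{Maximal and variational estimates along variable polynomial surfaces in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

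\begin{abstract}
We consider averages over the surfaces $t\mapsto(x-t,y-P_x(t))$ in $\R^n\times\R^d$, where $P_x$ is a polynomial map without constant and linear terms whose coefficients are arbitrary measurable functions of $x$. We prove that their maximal function and their $\rho$-variation are bounded on $L^p$ for all $1<p<\infty$ and $\rho>2$, with constants independent of $d$. For polynomials this extends the planar maximal theorems of Guo, Hickman, Lie and Roos and of Lie to every dimension and codimension. We also obtain a variational inequality on $L^2$ for the corresponding singular integrals and an ergodic theorem of Wiener--Wintner type.
\end{abstract}

\maketitle

\section{Introduction}

Stein and Wainger \cite{SW} proved that a Calder\'on--Zygmund operator remains bounded when its kernel is multiplied by $e^{iQ_x(t)}$, where $Q_x$ is a real polynomial of bounded degree, without linear terms, which depends measurably on the point of evaluation $x$. Their theorem has a geometric meaning. Let
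\begin{equation}\label{eq:curve}
P_x(t)=a_2(x)t^2+\dots+a_N(x)t^N,\qquad a_i:\R\to\R^d\ \text{measurable},
\end{equation}
and define operators on $\R\times\R^d$ by
\begin{align*}
A_rf(x,y)&=\frac1{2r}\int_{-r}^r f(x-t,y-P_x(t))\dd t,\\
H_{r,r'}f(x,y)&=\int_{r<|t|\le r'}f(x-t,y-P_x(t))\frac{\dd t}t.
\end{align*}
After a Fourier transform in $y$, the theorem says that the operators $H_{r,r'}$ are uniformly bounded on $L^2$. This argument gives no information for $p\neq2$. Even for $p=2$ it does not control a supremum over the radii, since the best radius depends on $y$.

In the plane, that is for $d=1$, these questions have been answered. After a partial result of Guo \cite{Guo}, the maximal function and the Hilbert transform along $(t,a(x)t^i)$ were bounded on $L^p$ for all $1<p<\infty$ by Guo, Hickman, Lie and Roos \cite{GHLR}. Lie \cite{Lie} did the same for a class of plane curves which contains \eqref{eq:curve}.

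For $d\ge2$ there is a new difficulty. The vectors $a_i(x)$ may rotate arbitrarily, so no single Littlewood--Paley decomposition in $y$ is adapted to all the curves. To our knowledge, the boundedness of the maximal function in this case has not been established for any $p<\infty$. We prove it for all $p>1$, in a stronger variational form. Our main result, Theorem \ref{thm:main}, concerns surfaces of any dimension. For curves it gives the following.

\begin{theorem}\label{thm:intro}
Let $P_x$ be as in \eqref{eq:curve}, let $1<p<\infty$ and let $2<\rho<\infty$. Then
\[
\Big\|\sup_{r>0}|A_rf|\Big\|_{p}+\Big\|\sup_{r_0<r_1<\cdots}\Big(\sum_i|A_{r_{i+1}}f-A_{r_i}f|^\rho\Big)^{1/\rho}\Big\|_{p}\le C_{N,p,\rho}\|f\|_{p}
\]
for all $f\in L^p(\R\times\R^d)$, and $A_rf\to f$ almost everywhere as $r\to0$. For $f\in L^2(\R\times\R^d)$,
\[
\Big\|\sup_{r_0<r_1<\cdots}\Big(\sum_i|H_{r_i,r_{i+1}}f|^\rho\Big)^{1/\rho}\Big\|_{2}\le C_{N,\rho}\|f\|_{2},
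\]
and $H_{r,r'}f$ converges almost everywhere as $r\to0$ and $r'\to\infty$. The constants depend neither on $d$ nor on the coefficients.
\end{theorem}

For constant coefficients such variational estimates are contained in \cite{JSW,MSZ}. For measurable coefficients they appear to be new also in the plane. The restrictions $p>1$ and $\rho>2$ are needed already for $P_x=0$.

We compare $A_r$ with an ordinary average in $x$ followed by a Gaussian average in $y$, whose covariance is determined by $P_x$ and $r$. The error is split into pieces, and the Stein--Wainger decay in $L^2$ is interpolated with $L^p$-bounds of slow growth which come from shifted maximal functions. This scheme is that of \cite{GHLR} and has its origin in \cite{DR}. In the plane the pieces are summed by a Littlewood--Paley inequality for $f$. That is not available here, because the Gaussian operators belong to the point $x$ while $f$ is evaluated at $x-t$. We therefore keep $x$ fixed. The Gaussian operators then come from a filtration, and the averages of $f$ in the first variable form a process which is not adapted to it but has finite $s$-variation for every $s>2$. Theorem \ref{thm:optional} shows that conditioning such a process loses arbitrarily little in the variation exponent. This replaces the missing Littlewood--Paley inequality.

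Other results in higher codimension, such as \cite{CNSW} and \cite{Wan}, concern smooth families of surfaces or dilates of one fixed curve. Polynomials with a variable linear term lead to a different problem, which is related to Carleson's theorem. For the planar case see \cite{BT} and \cite[Question 1]{AIM}, and for recent work on Lipschitz fields see \cite{OAI,Zyg}. We do not treat linear terms. We also do not prove the boundedness of the singular integral for $p\ne2$. What we show for such $p$ is that its variational estimate follows from its boundedness.

We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $n$, the degree $N$, the exponents and the singular kernel, but not on $d$ or on the coefficients. The Hardy--Littlewood maximal operator on $\R^n$ is denoted by $M$, and $B_r$ is the closed ball in $\R^n$ with centre $0$ and radius $r$.

\section{Variation norms and martingales}

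\subsection{Preliminaries on variation norms}

For a scalar family $z=(z_r)_{r\in I}$ with $I\subseteq\R$ and for $1\le\rho<\infty$ put
\[
[z]_{\rho,I}=\sup\Big(\sum_i|z_{r_{i+1}}-z_{r_i}|^\rho\Big)^{1/\rho},\qquad \|z\|_{V^\rho(I)}=\sup_{r\in I}|z_r|+[z]_{\rho,I},
\]
where the first supremum is over finite increasing sequences in $I$. We omit $I$ when it is clear. The next two inequalities are standard, see \cite{JSW,MSZ}.

\begin{lemma}\label{lem:var}
\begin{enumerate}
\item\label{it:long} For any family $(z_r)_{r>0}$,
\[
[z]_\rho\lesssim[(z_{2^j})_{j\in\Z}]_\rho+\Big(\sum_{j\in\Z}[z]^\rho_{\rho,[2^j,2^{j+1})}\Big)^{1/\rho}.
\]
\item\label{it:chain} If $z$ is continuous on $[1,2]$, then
\[
[z]_{\rho,[1,2]}\le2\sum_{l\ge0}\Big(\sum_{i=0}^{2^l-1}|z_{1+(i+1)2^{-l}}-z_{1+i2^{-l}}|^\rho\Big)^{1/\rho}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{it:long} write $z_r=z_{2^j}+(z_r-z_{2^j})$ for $r\in[2^j,2^{j+1})$. For \eqref{it:chain} it suffices to consider dyadic rational $r_i$. Each $[r_i,r_{i+1})$ is then a disjoint union of dyadic intervals, with at most two of each length, and Minkowski's inequality applies.
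\end{proof}

Fix a kernel $K$ on $\R^n\setminus\{0\}$ which is $C^1$, homogeneous of degree $-n$, and has mean zero on the unit sphere. For a function $h$ on $\R^n$ let
\[
A^0_rh(x)=\frac1{|B_r|}\int_{B_r}h(x-t)\dd t,\qquad H^0_{r,r'}h(x)=\int_{r<|t|\le r'}K(t)h(x-t)\dd t.
\]
For families indexed by two radii we write
\[
[H^0h]_\rho=\sup_{r_0<r_1<\cdots}\Big(\sum_i|H^0_{r_i,r_{i+1}}h|^\rho\Big)^{1/\rho}.
\]
We use the following known results. For \eqref{it:av} see \cite{JSW,MSZ}, for \eqref{it:si} see \cite{CJRW1,CJRW2}, and for \eqref{it:sh} see \cite[II.5.10]{Stein} and \cite{Mus}.

\begin{proposition}\label{prop:known}
Let $1<p<\infty$ and $2<s<\infty$.
\begin{enumerate}
\item\label{it:av} $\|(A^0_rh)_{r>0}\|_{L^p(\R^n;V^s)}\lesssim\|h\|_p$.
\item\label{it:si} $\|[H^0h]_s\|_{L^p(\R^n)}\lesssim\|h\|_p$.
\item\label{it:sh} For $\sigma\in\R$, the shifted maximal operator
\[
M^\sigma g(v)=\sup_{j\in\Z}\int_0^1|g(v-2^j(\sigma+u))|\dd u
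\]
has norm at most $C_p\log(2+|\sigma|)$ on $L^p(\R)$.
\end{enumerate}
\end{proposition}

\subsection{Conditioning a process of finite variation}

Let $(\cF_u)_{u\ge0}$ be the augmented filtration of a Brownian motion in $\R^d$, and write $\E_u=\E(\,\cdot\mid\cF_u)$. All martingales in this filtration have continuous versions. We use Doob's inequality and its dual form
\begin{equation}\label{eq:dualDoob}
\Big\|\sum_i\E_i\xi_i\Big\|_p\le p\Big\|\sum_i\xi_i\Big\|_p,\qquad \xi_i\ge0.
\end{equation}
We also use the Burkholder--Davis--Gundy inequalities, which hold for continuous local martingales for all exponents in $(0,\infty)$ (see \cite[Chapter IV]{RY}), and L\'epingle's inequality \cite{Lep}. The latter states that a continuous martingale $X$ with quadratic variation $\langle X\rangle$ satisfies $\|[X]_\rho\|_p\lesssim\|\langle X\rangle^{1/2}\|_p$ for $\rho>2$ and $1<p<\infty$.

\begin{theorem}\label{thm:optional}
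Let $1<p<\infty$ and $2<s<\rho<\infty$. For all random variables $h_0,\dots,h_I\in L^p$, not necessarily adapted,
\[
\big\|(\E_ih_i)_{i=0}^I\big\|_{L^p(V^\rho)}\le C_{p,s,\rho}\big\|(h_i)_{i=0}^I\big\|_{L^p(V^s)}.
\]
\end{theorem}

\begin{proof}
We may assume that the $h_i$ are real. Fix $\rho_0$ with $2<\rho_0<2\rho/s$. Then $\rho_0<\rho$.

\textbf{Step 1.} Suppose that for some $\xi\in L^p$ and some constant $\Lambda\ge1$,
\[
\max_i|h_i|\le\xi,\qquad\sum_i|h_i-h_{i-1}|\le\Lambda\xi.
\]
We claim that
\begin{equation}\label{eq:step1}
\|(\E_ih_i)_i\|_{L^p(V^\rho)}\lesssim\Lambda^{\rho_0/(2\rho)}\|\xi\|_p.
\end{equation}
Let $Z_u=\E_uh_{\lfloor u\rfloor}$ for $0\le u\le I$. Then $Z=Z_0+X+Y$, where
\[
Y_u=\sum_{1\le i\le u}\E_i(h_i-h_{i-1})
\]
and $X$ is a continuous $L^p$-martingale with $X_0=0$. Put $Z^*=\sup_u|Z_u|$. By Doob's inequality and \eqref{eq:dualDoob},
\[
\|Z^*\|_p\lesssim\|\xi\|_p,\qquad\|[Y]_1\|_p\lesssim\Lambda\|\xi\|_p.
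\]
It\^o's formula for $Z^2$ gives
\[
\langle X\rangle_I\le(Z^*)^2+2Z^*[Y]_1+2\Big|\int_0^IZ_{u-}\dd X_u\Big|.
\]
The stochastic integral has quadratic variation at most $(Z^*)^2\langle X\rangle_I$. We take $L^{p/2}$-quasinorms and apply the Burkholder--Davis--Gundy and H\"older inequalities. The finite number $D=\|\langle X\rangle_I^{1/2}\|_p$ then satisfies
\[
D^2\lesssim\Lambda\|\xi\|_p^2+\|\xi\|_pD.
\]
Hence $D\lesssim\Lambda^{1/2}\|\xi\|_p$, and $\|[X]_{\rho_0}\|_p\lesssim\Lambda^{1/2}\|\xi\|_p$ by L\'epingle's inequality.

In absolute value, an increment of $Z$ is at most $2Z^*$. It is also at most twice the larger of the corresponding increments of $X$ and $Y$. Therefore
\[
[Z]_\rho^\rho\lesssim(Z^*)^{\rho-\rho_0}[X]_{\rho_0}^{\rho_0}+(Z^*)^{\rho-1}[Y]_1.
\]
H\"older's inequality gives $\|[Z]_\rho\|_p\lesssim(\Lambda^{\rho_0/(2\rho)}+\Lambda^{1/\rho})\|\xi\|_p$, which proves \eqref{eq:step1}.

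\textbf{Step 2.} In general let $\xi=\|(h_i)_i\|_{V^s}$. We decompose each path into step functions, as in \cite{CRS,PX}. For $k\ge0$ set $h^k_0=h_0$, and for $i\ge1$ set
\[
h^k_i=\begin{cases}h^k_{i-1}&\text{if }|h_i-h^k_{i-1}|\le2^{-k}\xi,\\ h_i&\text{otherwise.}\end{cases}
\]
Then $|h_i-h_i^k|\le2^{-k}\xi$, and $h^k$ has at most $2^{ks}$ jumps. With $h^{-1}=0$ we have $h=\sum_{k\ge0}(h^k-h^{k-1})$. The $k$-th term satisfies the assumptions of Step 1, with $3\cdot2^{-k}\xi$ in place of $\xi$ and with $\Lambda=4\cdot2^{ks}$. Thus
\[
\|(\E_ih_i)_i\|_{L^p(V^\rho)}\lesssim\sum_{k\ge0}2^{-k}2^{ks\rho_0/(2\rho)}\|\xi\|_p\lesssim\|\xi\|_p,
\]
because $s\rho_0<2\rho$.
\end{proof}

\section{Main result}

Fix $n,d\ge1$ and $N\ge2$. Let $\cA$ be the set of multi-indices $\alpha$ in $n$ variables with $2\le|\alpha|\le N$, and let $m=\#\cA$. Let $\cP$ be the space of maps
\[
P(t)=\sum_{\alpha\in\cA}a_\alpha t^\alpha,\qquad t\in\R^n,\quad a_\alpha\in\R^d.
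\]
Subsections \ref{ss:gauss} and \ref{ss:osc} contain the estimates in the variables $y$ and $x$ respectively. They are combined in Subsection \ref{ss:main}.

\subsection{Gaussian averages}\label{ss:gauss}

In this subsection $P\in\cP$ is fixed. For $v\in\R^d$ let $\tau_vg=g(\cdot-v)$. This is the Fourier multiplier with symbol $e^{-i\eta\cdot v}$. For $j\in\Z$, $w\in\R^\cA$ and $\eta\in\R^d$ put
\[
L_jw=\sum_{\alpha\in\cA}2^{j|\alpha|}w_\alpha a_\alpha,\qquad q_j(\eta)=\sum_{\alpha\in\cA}\big(2^{j|\alpha|}a_\alpha\cdot\eta\big)^2.
\]
Thus $q_j(\eta)^{1/2}$ is the Euclidean norm of the coefficient vector of the polynomial $t\mapsto\eta\cdot P(2^jt)$, and
\begin{equation}\label{eq:growth}
q_{j+1}\ge16q_j.
\end{equation}
With $\gamma$ the standard Gaussian density on $\R^\cA$, define
\[
U_jg=\int_{\R^\cA}\gamma(w)\tau_{L_jw}g\dd w,\qquad G_j=U_j^2.
\]
The symbols of $U_j$ and $G_j$ are $e^{-q_j/2}$ and $e^{-q_j}$. For $\sigma\in\R^\cA$ we also need the shifted averages
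\[
S_j^\sigma g=\int_{\R^\cA}e^{-|w-\sigma|_1}\tau_{L_jw}g\dd w,\qquad|w|_1=\sum_\alpha|w_\alpha|.
\]
The following lemma is proved by the usual argument for the $\ell^\rho$-boundedness of convolution operators dominated by a maximal function, compare \cite[Section 3]{GLV}.

\begin{lemma}\label{lem:shift}
For $1<p<\infty$ and $1\le\rho\le\infty$,
\[
\|(S^\sigma_jg_j)_j\|_{L^p(\R^d;\ell^\rho)}\lesssim\log^m(2+|\sigma|)\,\|(g_j)_j\|_{L^p(\R^d;\ell^\rho)}.
\]
The same inequality, without the logarithm, holds for $U_j$ and for $G_j$.
\end{lemma}

\begin{proof}
The operator $S_j^\sigma$ is the composition of the $m$ positive operators
\[
g\mapsto\int_\R e^{-|u-\sigma_\alpha|}g(\cdot-2^{j|\alpha|}ua_\alpha)\dd u,
\]
so it suffices to consider one of these. If $a_\alpha=0$, it is twice the identity. Otherwise, on each line parallel to $a_\alpha$ it is dominated by $C\sum_{i\in\Z}e^{-|i|}M^{\sigma_\alpha+i}$, uniformly in $j$. Positivity and Proposition \ref{prop:known}\eqref{it:sh} give the bound $C\log(2+|\sigma_\alpha|)$ for $\rho=\infty$. The adjoint has the same form with $-\sigma_\alpha$ in place of $\sigma_\alpha$. So the case $\rho=1$ follows by duality, and the other cases follow by interpolation. For the last assertion note that $|U_jg|\lesssim S_j^0|g|$.
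\end{proof}

Next we transfer Theorem \ref{thm:optional} to these operators by a dilation argument in the manner of Rota \cite{Rota}.

\begin{proposition}\label{prop:diag}
Let $1<p<\infty$ and $2<s<\rho<\infty$. For every monotone sequence of integers $(j_i)_{i=0}^I$,
\begin{equation}\label{eq:diag}
\|(U_{j_i}g_i)_i\|_{L^p(\R^d;V^\rho)}+\|(G_{j_i}g_i)_i\|_{L^p(\R^d;V^\rho)}\lesssim\|(g_i)_i\|_{L^p(\R^d;V^s)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:diff}
\big\|\big((U_j-U_{j+1})g_j\big)_{j\in\Z}\big\|_{L^p(\R^d;\ell^\rho)}\lesssim\|(g_j)_{j\in\Z}\|_{L^p(\R^d;V^s)}.
\end{equation}
\end{proposition}

\begin{proof}
Replacing $P$ by $\sqrt2P$ turns $U_j$ into $G_j$, so we only consider $U_j$. After reversing the order if necessary, we have $j_0\ge\dots\ge j_I$. The matrices $\Sigma_i=\frac12L_{j_i}L_{j_i}^T$, together with $\Sigma_{I+1}=0$, are decreasing as quadratic forms. Let $\beta$ be a standard Brownian motion in $\R^d$ and put
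\[
\zeta_i=\sum_{k<i}(\Sigma_k-\Sigma_{k+1})^{1/2}(\beta_{k+1}-\beta_k),\qquad\zeta=\zeta_{I+1}.
\]
Then $\zeta-\zeta_i$ is a centred Gaussian vector with covariance $\Sigma_i$, independent of $\cF_i$. The operator $W_ig(y)=\E g(y+\zeta-\zeta_i)$ has symbol $e^{-q_{j_i}/4}$, so $W_i^2=U_{j_i}$. Let
\[
Z_i(y)=(W_ig_i)(y+\zeta_i)=\E_i\big(g_i(y+\zeta)\big).
\]
By the symmetry of $\zeta-\zeta_i$ we have $U_{j_i}g_i(y)=\E Z_i(y-\zeta)$. Jensen's inequality, translation invariance, and Theorem \ref{thm:optional} for each fixed $y$ now give
\begin{align*}
\int\|(U_{j_i}g_i(y))_i\|^p_{V^\rho}\dd y&\le\E\int\|(Z_i(y-\zeta))_i\|^p_{V^\rho}\dd y=\int\E\|(Z_i(y))_i\|_{V^\rho}^p\dd y\\
&\lesssim\int\E\|(g_i(y+\zeta))_i\|^p_{V^s}\dd y=\int\|(g_i(y))_i\|_{V^s}^p\dd y.
\end{align*}
This proves \eqref{eq:diag}. For \eqref{eq:diff} write
\[
(U_j-U_{j+1})g_j=(U_jg_j-U_{j+1}g_{j+1})+U_{j+1}(g_{j+1}-g_j).
\]
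Apply \eqref{eq:diag} to the first term and Lemma \ref{lem:shift} to the second.
\end{proof}

\subsection{Oscillatory integrals}\label{ss:osc}

For a bounded function $\omega$ on $\R^n$ with bounded support and for $R\ge1$ let
\[
\cM^\omega_Rh(x)=\sup_{r>0}\ \sup_{\lambda\in\R^\cA,\,|\lambda|\ge R}\Big|\int\omega(t)\exp\Big(i\sum_{\alpha\in\cA}\lambda_\alpha t^\alpha\Big)h(x-rt)\dd t\Big|.
\]
By the theorem of Stein and Wainger \cite[Theorem 1]{SW} there is a $\delta_0=\delta_0(n,N)>0$ such that
\begin{equation}\label{eq:SW}
\|\cM_R^\psi h\|_{L^2(\R^n)}\lesssim R^{-\delta_0}\|\psi\|_{C^1}\|h\|_{L^2(\R^n)}
\end{equation}
for all $\psi\in C^1(\R^n)$ supported in $B_3$. This is where the absence of linear terms is essential. We need a version with sharp cutoffs.

\begin{definition}
A \emph{shell function of width $b'-b$} is a function $\omega=\varphi\one_{\{b<|t|\le b'\}}$, where $0\le b<b'\le2$ and $\varphi\in C^1(\R^n)$ satisfies $\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le1$.
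\end{definition}

\begin{lemma}\label{lem:SW}
There is a $\delta=\delta(n,N)\in(0,1]$ such that $\|\cM_R^\omega h\|_2\lesssim R^{-\delta}\|h\|_2$ for all shell functions $\omega$ and all $R\ge1$.
\end{lemma}

\begin{proof}
Mollify the indicator of the shell at scale $\varepsilon\le1$ and multiply by $\varphi$. This gives a function $\psi$ supported in $B_3$ with $\|\psi\|_{C^1}\lesssim\varepsilon^{-1}$. The difference $\omega-\psi$ is bounded by $1$ and vanishes outside a set of measure $O(\varepsilon)$. By H\"older's inequality,
\[
\cM_R^\omega h\le\cM_R^\psi h+C\varepsilon^{1/3}\big(M|h|^{3/2}\big)^{2/3}.
\]
Now use \eqref{eq:SW} and take $\varepsilon=R^{-\delta_0/2}$.
\end{proof}

\subsection{Operators along variable surfaces}\label{ss:main}

We regard a function $f$ on $\R^n\times\R^d$ as a function of $x$ with values $f(x)=f(x,\cdot)$.

\begin{definition}
Let $x\mapsto P_x$ be a measurable map from $\R^n$ to $\cP$. For $0<r<r'<\infty$ define
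\begin{align*}
A_rf(x)&=\frac1{|B_r|}\int_{B_r}\tau_{P_x(t)}f(x-t)\dd t,\\
H_{r,r'}f(x)&=\int_{r<|t|\le r'}K(t)\,\tau_{P_x(t)}f(x-t)\dd t.
\end{align*}
\end{definition}

For each $t$ the map $(x,y)\mapsto(x-t,y-P_x(t))$ preserves Lebesgue measure. Hence each of these operators is bounded on $L^p$. Moreover, for $f\in L^p$ and almost every $(x,y)$, their values at $(x,y)$ are defined for all radii and depend continuously on them.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, $2<\rho<\infty$ and $f\in L^p(\R^n\times\R^d)$. Then
\begin{align}
\|(A_rf)_{r>0}\|_{L^p(V^\rho)}&\lesssim\|f\|_p,\label{eq:mainA}\\
\|[Hf]_\rho\|_p&\lesssim\|f\|_p+\liminf_{J\to\infty}\|H_{2^{-J},2^J}f\|_p.\label{eq:mainH}
\end{align}
If $p=2$, then $\|[Hf]_\rho\|_2\lesssim\|f\|_2$. The constants depend only on $n,N,p,\rho$ and, for $H$, on $K$.
\end{theorem}

\begin{example}
Let $n=1$ and let $\Theta$ be any measurable map into the $d\times(N-1)$ matrices. The theorem applies to the variable moment curves $(t,\Theta(x)(t^2,\dots,t^N))$. Nothing is assumed about the size or the rank of $\Theta(x)$. For $N=2$ these are parabolas whose planes and apertures vary arbitrarily with $x$, and the bound is the same in all dimensions.
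\end{example}

By monotone convergence it suffices to prove the estimates for finite sets of radii. In doing so we may assume that $f\in C_c^\infty$. We may also assume that $x\mapsto P_x$ takes finitely many values. Indeed, for such $f$ and fixed radii, pointwise convergence of the coefficients implies convergence of $A_rf$ and $H_{r,r'}f$ in $L^p$, by dominated convergence.

From now on, in an expression evaluated at $x$, the objects $L_j,q_j,U_j,G_j,S_j^\sigma$ are those associated with $P_x$. They act in the variable $y$, while $A^0_r$, $H^0_{r,r'}$, $M$ and $\cM_R^\omega$ act in the variable $x$. We write $\widehat f(x,\eta)$ for the Fourier transform in $y$, normalized to be unitary. For a bounded function $\omega$ supported in $[-2,2]^n$ let
\[
R_j^\omega f(x)=\int\omega(t)\big(\tau_{P_x(2^jt)}-G_j\big)f(x-2^jt)\dd t.
\]
These are the errors made when the translations are replaced by a Gaussian average. The next proposition is the main step in the proof of Theorem \ref{thm:main}.

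\begin{proposition}\label{prop:error}
Let $1<p<\infty$, $2<\rho<\infty$ and $0<\varepsilon<1$. If $\omega$ is a shell function of width $\vartheta$, then
\[
\|(R_j^\omega f)_{j\in\Z}\|_{L^p(\ell^\rho)}\lesssim_\varepsilon\vartheta^{1-\varepsilon}\|f\|_p.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We decompose $R_j^\omega$. Let $\Delta_i=G_i-G_{i+1}$. Its symbol $e^{-q_i}-e^{-q_{i+1}}$ is nonnegative. Put
\[
R^\omega_{j,k}f(x)=\int\omega(t)\big(\tau_{P_x(2^jt)}-\one_{\{k\le0\}}\big)\Delta_{j-k}f(x-2^jt)\dd t,\qquad k\in\Z.
\]
If $q_0(\eta)\neq0$, the symbols of $\Delta_{j-k}$ add up to $1-e^{-q_j}$ over $k\ge1$ and to $e^{-q_j}$ over $k\le0$. If $q_0(\eta)=0$, they all vanish, and so does the symbol of $\tau_{P_x(2^jt)}-G_j$. Hence
\begin{equation}\label{eq:sumk}
R_j^\omega f=\sum_{k\in\Z}R_{j,k}^\omega f\quad\text{in }L^2.
\end{equation}

\textbf{Step 2.} We show that for every shell function $\omega$,
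\begin{equation}\label{eq:L2}
\Big\|\sum_j\big|\widehat{R_{j,k}^\omega f}\big|\Big\|_{L^2}\lesssim2^{-\delta|k|}\|f\|_2.
\end{equation}
Fix $(x,\eta)$ with $q_0(\eta)\ne0$, and first let $k\ge1$. The integral
\[
\int\omega(t)e^{-i\eta\cdot P_x(2^jt)}\widehat f(x-2^jt,\eta)\dd t
\]
is bounded by $CM\widehat f(x,\eta)$ for all $j$, and by $\cM^\omega_{2^k}\widehat f(x,\eta)$ if $q_j\ge4^k$. The symbols of all the $\Delta_{j-k}$ add up to $1$. Let $j_*$ be the largest $j$ with $q_j<4^k$. By \eqref{eq:growth}, the symbols with $j\le j_*$ add up to
\[
1-e^{-q_{j_*-k+1}}\le16^{1-k}4^k=16\cdot4^{-k}.
\]
Thus the sum in \eqref{eq:L2} is at most $\cM^\omega_{2^k}\widehat f+C4^{-k}M\widehat f$, and Lemma \ref{lem:SW} applies.

Now let $k\le0$. For $|t|\le2$ we have
\[
|e^{-i\eta\cdot P_x(2^jt)}-1|\lesssim q_j^{1/2}\le4^kq_{j-k}^{1/2}.
\]
Since $\sum_iq_i^{1/2}e^{-q_i}\lesssim1$ by \eqref{eq:growth}, the sum in \eqref{eq:L2} is at most $C4^kM\widehat f$. This proves \eqref{eq:L2}. By Plancherel's theorem,
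\begin{equation}\label{eq:L2b}
\|(R_{j,k}^\omega f)_j\|_{L^2(\ell^\rho)}\le\|(R_{j,k}^\omega f)_j\|_{L^2(\ell^2)}\lesssim2^{-\delta|k|}\|f\|_2.
\end{equation}

\textbf{Step 3.} Let $Q\subseteq[-2,2]^n$ be a dyadic cube of side $2^{-l}$ with $l\ge0$, and let $\|\varphi\|_\infty+\|\nabla\varphi\|_\infty\le1$. We show that for all $1<p<\infty$,
\begin{equation}\label{eq:cube}
\|(R_{j,k}^{\varphi\one_Q}f)_j\|_{L^p(\ell^\rho)}\lesssim|Q|(1+l)(1+|k|)^{m+1}\|f\|_p.
\end{equation}
Let $k_+=\max\{k,0\}$ and $\sigma(t)=(2^{k|\alpha|}t^\alpha)_{\alpha\in\cA}$. Then $P_x(2^jt)=L_{j-k}\sigma(t)$, and
\begin{equation}\label{eq:sigma}
|\sigma(t)|+|\nabla\sigma(t)|\lesssim2^{Nk_+},\qquad t\in[-2,2]^n.
\end{equation}
It suffices to prove the bound \eqref{eq:cube} for
\[
F_j(x)=\int_Q\varphi(t)\,\tau_{L_{j-k}\sigma(t)}\Delta_{j-k}f(x-2^jt)\dd t,
\]
using no property of $\sigma$ other than \eqref{eq:sigma}. Indeed, the additional term present for $k\le0$ is of the same form with $\sigma=0$.

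We factor $\Delta_i=(U_i+U_{i+1})(U_i-U_{i+1})$. Here $U_i+U_{i+1}=\int\kappa(w)\tau_{L_iw}\dd w$, where $\kappa$ is the sum of $\gamma$ and the centred Gaussian density with variances $4^{|\alpha|}$. In particular $|\kappa(w)|+|\nabla\kappa(w)|\lesssim e^{-|w|_1}$. With $\kappa_t(w)=\varphi(t)\kappa(w-\sigma(t))$ we obtain
\[
F_j(x)=\int_Q\int_{\R^\cA}\kappa_t(w)\,\tau_{L_{j-k}w}(U_{j-k}-U_{j-k+1})f(x-2^jt)\dd w\dd t.
\]

We want to average $f$ in $t$ before taking absolute values, so we expand $\kappa_t$ in step functions of $t$. Let $\nu_0=l+Nk_+$. For $\nu\ge\nu_0$ let $\mathcal D_\nu$ be the set of dyadic subcubes of $Q$ of side $2^{-\nu}$. For $Q'\in\mathcal D_\nu$ with centre $c(Q')$ and dyadic parent $Q''$ put
\[
\kappa_{Q'}=\kappa_{c(Q')}\quad\text{if }\nu=\nu_0,\qquad\kappa_{Q'}=\kappa_{c(Q')}-\kappa_{c(Q'')}\quad\text{if }\nu>\nu_0.
\]
Then $\kappa_t=\sum_{\nu\ge\nu_0}\sum_{Q'\in\mathcal D_\nu}\one_{Q'}(t)\kappa_{Q'}$ for $t\in Q$. By \eqref{eq:sigma} and the mean value theorem,
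\[
|\kappa_{Q'}(w)|\lesssim2^{\nu_0-\nu}e^{-|w-\sigma(c(Q'))|_1}.
\]
Writing $E_j^{Q'}f(x)=|Q'|^{-1}\int_{Q'}f(x-2^jt)\dd t$, we conclude that
\[
|F_j(x)|\lesssim\sum_{\nu\ge\nu_0}2^{\nu_0-\nu}\sum_{Q'\in\mathcal D_\nu}|Q'|\,S_{j-k}^{\sigma(c(Q'))}\big|(U_{j-k}-U_{j-k+1})E_j^{Q'}f(x)\big|.
\]

Fix $s\in(2,\rho)$. For each fixed $x$ we apply Lemma \ref{lem:shift} and then \eqref{eq:diff}, with $g_i=E^{Q'}_{i+k}f(x)$. This gives
\begin{align*}
&\Big\|\Big(S_{j-k}^{\sigma(c(Q'))}\big|(U_{j-k}-U_{j-k+1})E_j^{Q'}f(x)\big|\Big)_j\Big\|_{L^p(\R^d;\ell^\rho)}\\
&\hspace{3cm}\lesssim(1+k_+)^m\big\|(E_j^{Q'}f(x))_j\big\|_{L^p(\R^d;V^s)}.
\end{align*}
The right-hand side no longer involves $P_x$. By Fubini's theorem and Lemma \ref{lem:cubes}, its $L^p$-norm in $x$ is at most $C(1+k_+)^m(1+\nu)\|f\|_p$. Since $\sum_{Q'\in\mathcal D_\nu}|Q'|=|Q|$ and
\[
\sum_{\nu\ge\nu_0}2^{\nu_0-\nu}(1+\nu)\lesssim(1+l)(1+k_+),
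\]
this proves \eqref{eq:cube}.

\textbf{Step 4.} Let $\omega$ be a shell function of width $\vartheta$, and choose $l\ge0$ with $2^{-l}<\vartheta\le2^{1-l}$. Up to a null set, the shell is the disjoint union of the cubes which are maximal among the dyadic cubes of side at most $2^{-l}$ contained in it. Those of side $2^{-\nu}$ have total measure $O(2^{-\nu})$. For $\nu=l$ this holds because the shell has measure $O(2^{-l})$. For $\nu>l$ it holds because these cubes lie within distance $O(2^{-\nu})$ of the boundary. Summing \eqref{eq:cube}, we get
\[
\|(R_{j,k}^\omega f)_j\|_{L^{p_1}(\ell^\rho)}\lesssim2^{-l}(1+l)(1+|k|)^{m+1}\|f\|_{p_1},\qquad1<p_1<\infty.
\]
Choose $\theta\in(0,\varepsilon)$ so small that $\frac1p=\frac\theta2+\frac{1-\theta}{p_1}$ for some $p_1\in(1,\infty)$. Interpolation with \eqref{eq:L2b} gives
\[
\|(R_{j,k}^\omega f)_j\|_{L^p(\ell^\rho)}\lesssim2^{-\theta\delta|k|}(1+|k|)^{m+1}\big(2^{-l}(1+l)\big)^{1-\theta}\|f\|_p.
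\]
Summing over $k$ and using \eqref{eq:sumk} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $s\in(2,\rho)$.

\textbf{Step 1.} We first let the outer radius of the shell vary. Fix a bounded $C^1$-function $\varphi$ with bounded gradient. For $b\in[1,2]$ let $e_j^\varphi(b)=R_j^{\omega_b}f$, where $\omega_b=\varphi\one_{\{1<|t|\le b\}}$. This is continuous in $b$ and vanishes at $b=1$. Let $u=\min\{p,\rho\}$ and $0<\varepsilon<1-1/u$. We apply Lemma \ref{lem:var}\eqref{it:chain}, the inequality
\[
\Big\|\Big(\sum_i|F_i|^\rho\Big)^{1/\rho}\Big\|_p\le\Big(\sum_i\|F_i\|_p^u\Big)^{1/u},
\]
and Proposition \ref{prop:error} for the $2^l$ shells of width $2^{-l}$. The result is
\begin{equation}\label{eq:short}
\Big\|\Big(\sum_j\|e_j^\varphi\|_{V^\rho([1,2])}^\rho\Big)^{1/\rho}\Big\|_p\lesssim\sum_{l\ge0}2^{l/u}2^{-l(1-\varepsilon)}\|f\|_p\lesssim\|f\|_p.
\end{equation}

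\textbf{Step 2.} We prove \eqref{eq:mainA}. For $r=2^jb$ with $b\in[1,2)$ write $j=j(r)$. Then
\[
A_rf=G_{j(r)}A_r^0f+\frac1{|B_1|b^n}\Big(R_j^{\one_{B_1}}f+e^1_j(b)\Big).
\]
Consider the first term for $r$ in a finite set. We apply \eqref{eq:diag} for each fixed $x$, and then Proposition \ref{prop:known}\eqref{it:av} for each fixed $y$:
\[
\|(G_{j(r)}A^0_rf)_r\|_{L^p(V^\rho)}\lesssim\|(A_r^0f)_r\|_{L^p(V^s)}\lesssim\|f\|_p.
\]
Since $b^{-n}$ has bounded variation on $[1,2]$, Lemma \ref{lem:var}\eqref{it:long} shows that the $V^\rho$-norm of the second term is at most a constant times
\[
\Big(\sum_j|R_j^{\one_{B_1}}f|^\rho\Big)^{1/\rho}+\Big(\sum_j\|e_j^1\|^\rho_{V^\rho([1,2])}\Big)^{1/\rho}.
\]
Now \eqref{eq:mainA} follows from Proposition \ref{prop:error} and \eqref{eq:short}.

\textbf{Step 3.} We estimate the short variations of the singular integral. Choose $\varphi\in C_c^1(\R^n)$ equal to $K$ on $\{1\le|t|\le2\}$. By homogeneity,
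\begin{equation}\label{eq:Hdec}
H_{2^j,2^jb}f=G_jH^0_{2^j,2^jb}f+e_j^\varphi(b),\qquad1\le b\le2.
\end{equation}
Since $G_j$ is an average, the $V^\rho$-norm in $b$ of the first term is at most $G_j$ applied to $\|(H^0_{2^j,2^jb}f)_b\|_{V^\rho}$. The $\ell^\rho$-norm in $j$ of these last quantities is at most $2[H^0f]_\rho$. By Lemma \ref{lem:shift}, Proposition \ref{prop:known}\eqref{it:si} and \eqref{eq:short},
\begin{equation}\label{eq:Hshort}
\Big\|\Big(\sum_j\big\|(H_{2^j,2^jb}f)_b\big\|^\rho_{V^\rho([1,2])}\Big)^{1/\rho}\Big\|_p\lesssim\|f\|_p.
\end{equation}

\textbf{Step 4.} For the dyadic radii we use a decomposition of the type introduced in \cite{DR}. Let $T_l=H_{2^l,2^{l+1}}$, $T_l^0=H^0_{2^l,2^{l+1}}$ and $\omega=\varphi\one_{\{1<|t|\le2\}}$. For $-J\le j\le J$,
\begin{equation}\label{eq:cotlar}
\begin{aligned}
H_{2^j,2^J}f={}&G_j\big(H_{2^{-J},2^J}f-H^0_{2^{-J},2^j}f\big)\\
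&-\sum_{-J\le l<j}G_j(T_l-T_l^0)f+\sum_{j\le l<J}(1-G_j)T_lf.
\end{aligned}
\end{equation}
By \eqref{eq:diag} and Proposition \ref{prop:known}\eqref{it:si}, the first term has $L^p(V^\rho)$-norm at most $C(\|H_{2^{-J},2^J}f\|_p+\|f\|_p)$. To bound the two sums it suffices to find $c=c(n,N,p)>0$ such that for all $k\ge0$,
\begin{equation}\label{eq:off}
\big\|\big(G_j(T_{j-k}-T^0_{j-k})f\big)_j\big\|_{L^p(\ell^\rho)}+\big\|\big((1-G_j)T_{j+k}f\big)_j\big\|_{L^p(\ell^\rho)}\lesssim2^{-ck}\|f\|_p.
\end{equation}
With $c=0$ this holds for every $1<p<\infty$, by Lemma \ref{lem:shift}, \eqref{eq:Hshort} and Proposition \ref{prop:known}\eqref{it:si}. By interpolation it remains to obtain decay in $L^2(\ell^2)$, for which we use Plancherel's theorem in $y$.

Both Fourier transforms vanish where $q_0(\eta)=0$, so assume $q_0(\eta)\ne0$. For the first sequence in \eqref{eq:off}, the absolute values of the Fourier transforms have sum at most
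\[
C\sum_je^{-q_j}q_{j-k}^{1/2}M\widehat f\lesssim4^{-k}M\widehat f.
\]
For the second, note that by \eqref{eq:growth} there is for each $\nu\in\Z$ at most one $j$ with $4^\nu\le q_{j+k}<4^{\nu+1}$. For this $j$ we have $1-e^{-q_j}\le\min\{1,16^{-k}4^{\nu+1}\}$. So the corresponding sum is at most
\[
C\sum_{\nu\le k}16^{-k}4^{\nu}M\widehat f+\sum_{\nu>k}\cM^\omega_{2^\nu}\widehat f.
\]
By Lemma \ref{lem:SW} this has $L^2$-norm at most $C2^{-\delta k}\|f\|_2$, and \eqref{eq:off} follows.

Lemma \ref{lem:var}\eqref{it:long} together with \eqref{eq:Hshort}, \eqref{eq:cotlar} and \eqref{eq:off} shows that the $\rho$-variation of $H_{r,2^J}f$ over $r\in[2^{-J},2^J]$ has $L^p$-norm at most $C(\|f\|_p+\|H_{2^{-J},2^J}f\|_p)$. For fixed $J$ this extends to general $f$ and $P_x$ as explained above. Letting $J\to\infty$ gives \eqref{eq:mainH}.

\textbf{Step 5.} Finally let $p=2$. By \eqref{eq:Hdec} and \eqref{eq:sumk},
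\[
\big|\widehat{H_{2^{-J},2^J}f}\big|\le\Big|\sum_{-J\le l<J}e^{-q_l}T_l^0\widehat f\,\Big|+\sum_k\sum_l\big|\widehat{R^\omega_{l,k}f}\big|.
\]
The numbers $e^{-q_l}\in[0,1]$ are monotone in $l$, so summation by parts bounds the first term by $C[H^0\widehat f\,]_s$. Proposition \ref{prop:known}\eqref{it:si} and \eqref{eq:L2} give $\|H_{2^{-J},2^J}f\|_2\lesssim\|f\|_2$, uniformly in $J$. Inserting this in \eqref{eq:mainH} proves the last assertion.
\end{proof}

Since $P_x$ is arbitrary, a supremum over $P$ can be placed between the integrations in $y$ and in $x$. This gives an ergodic theorem in which the exceptional set of $x$ does not depend on the polynomial.

\begin{corollary}\label{cor:erg}
Let $(\Phi_t)_{t\in\R^n}$ and $(\Psi_v)_{v\in\R^d}$ be measurable, measure preserving actions on standard probability spaces $\Omega_1$ and $\Omega_2$. Let $1<p<\infty$, $2<\rho<\infty$ and $F\in L^p(\Omega_1\times\Omega_2)$, and put
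\[
A_r^PF(x,y)=\frac1{|B_r|}\int_{B_r}F(\Phi_tx,\Psi_{P(t)}y)\dd t.
\]
Then
\[
\int_{\Omega_1}\sup_{P\in\cP}\big\|(A_r^PF(x,\cdot))_{r>0}\big\|^p_{L^p(\Omega_2;V^\rho)}\dd x\lesssim\|F\|_p^p.
\]
In particular, almost every $x$ has the following property: for every $P\in\cP$, the averages $A_r^PF(x,y)$ converge as $r\to\infty$ for almost every $y$.
\end{corollary}

\begin{proof}
We use Calder\'on's transference argument \cite{Cal}. Restrict $P$ and $r$ to finite sets, and let $P(x)$ be a measurable choice of a maximizer. Choose $R$ larger than all radii involved, and larger than $|P(t)|$ for all $P$ and $t$ involved. For fixed $(x,y)$ and $\Lambda>0$ apply \eqref{eq:mainA} to
\[
f(u,v)=F(\Phi_{-u}x,\Psi_{-v}y)\one_{\{|u|,|v|\le\Lambda+R\}},\qquad P_u=P(\Phi_{-u}x).
\]
For $|u|,|v|\le\Lambda$ we have $A_rf(u,v)=A_r^{P_u}F(\Phi_{-u}x,\Psi_{-v}y)$. Integrating the $p$-th power of the resulting inequality over $(x,y)$ and letting $\Lambda\to\infty$ gives the estimate for the finite sets.

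By monotone convergence it extends to rational radii and to $P$ with rational coefficients. For almost every $x$ the map $t\mapsto F(\Phi_tx,\cdot)\in L^p(\Omega_2)$ is locally integrable. For such $x$ the map $P\mapsto A_r^PF(x,\cdot)\in L^p(\Omega_2)$ is continuous, because $\Psi$ acts strongly continuously on $L^p(\Omega_2)$. Also, for each $P$, the function $r\mapsto A_r^PF(x,y)$ is continuous for almost every $y$. The restriction to rational data therefore does not change the supremum. Finally, a function of finite $\rho$-variation has a limit at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The estimates are the case $n=1$, $K(t)=1/t$ of Theorem \ref{thm:main}. The convergence $A_rf\to f$ holds everywhere for continuous $f$, and it extends to almost everywhere convergence for $f\in L^p$ by the maximal inequality. The limit of $H_{r,r'}f$ exists wherever $[Hf]_\rho$ is finite.
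\end{proof}

\appendix

\section{Averages over small cubes}

Step 3 of the proof of Proposition \ref{prop:error} uses averages over cubes which may be much smaller than their distance to the origin. Their variation is bounded with a logarithmic loss, by the usual Calder\'on--Zygmund argument for shifted square functions (compare \cite{Mus}).

\begin{lemma}\label{lem:cubes}
Let $Q\subseteq[-2,2]^n$ be a cube of side $2^{-l}$ with $l\ge0$, and let
\[
E_j^Qh(x)=\frac1{|Q|}\int_Qh(x-2^jt)\dd t.
\]
Then for $1<p<\infty$ and $2<s<\infty$,
\[
\|(E_j^Qh)_{j\in\Z}\|_{L^p(\R^n;V^s)}\lesssim(1+l)\|h\|_{L^p(\R^n)}.
\]
\end{lemma}

\begin{proof}
Let $\mu=|Q|^{-1}\one_Q-|B_1|^{-1}\one_{B_1}$ and $\mu_j=2^{-jn}\mu(2^{-j}\cdot)$. Then $E_j^Qh=A^0_{2^j}h+\mu_j*h$. By Proposition \ref{prop:known}\eqref{it:av} it suffices to prove that
\begin{equation}\label{eq:sq}
\Big\|\Big(\sum_j|\mu_j*h|^2\Big)^{1/2}\Big\|_p\lesssim(1+l)\|h\|_p.
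\end{equation}
The function $\mu$ is supported in $[-2,2]^n$, has integral zero, and satisfies
\[
\|\mu\|_1\le2,\qquad\|\mu(\cdot-z)-\mu\|_1\lesssim2^l|z|.
\]
Its Fourier transform is therefore bounded by $C\min\{|\xi|,1,2^l|\xi|^{-1}\}$, so that $\sum_j|\widehat\mu_j(\xi)|\lesssim1+l$. Furthermore, the integral
\[
\int_{|x|>2|z|}|\mu_j(x-z)-\mu_j(x)|\dd x
\]
vanishes if $2^{j+1}\sqrt n\le|z|$, and it is always at most $C\min\{1,2^{l-j}|z|\}$. Its sum over $j$ is thus $O(1+l)$, uniformly in $z$. By the Calder\'on--Zygmund theorem with H\"ormander's condition (see \cite[Chapter I]{Stein}), convolution with any finite sum $\sum_j\pm\mu_j$ has norm $O(1+l)$ on $L^p(\R^n)$. Khintchine's inequality now gives \eqref{eq:sq}.
\end{proof}

\end{document}
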